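# Classification of the Killing-Yano tensors that are Nambu tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Riemannian manifolds carrying a Killing-Yano tensor of order $r\ge2$ which is a Nambu tensor. No assumption is made on the curvature or on the rank. The normal forms hold near every point, singular points included, and they hold globally on complete simply connected manifolds. For $r=2$ the building blocks are compact Lie algebras, Kähler manifolds and twistor spaces of positive quaternion-Kähler manifolds. For $r\ge3$, in any signature, a Killing-Yano tensor is a Nambu tensor exactly when it is pointwise decomposable.

## 1. Introduction

A Killing-Yano tensor yields first integrals of the geodesic flow. A Nambu tensor defines a bracket of several functions which generalizes the Poisson bracket [1,2]. Baleanu [3] asked when one tensor can play both roles. He showed that a covariantly constant tensor of determinant form is a Nambu tensor, and he examined flat space and the Taub-NUT and Kerr-Newman metrics.

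In order two the question also arises for Hamiltonian operators of hydrodynamic type [4]. Mokhov [5] classified these *Killing-Poisson bivectors* on spaces of constant curvature, in terms of Lie algebras with an invariant scalar product. We know of no classification for general metrics. Some related pieces are known. Killing-Yano tensors lift from the fibre of a warped product [6]. Order two in dimension four is studied in [7]. Order $\dim M-1$ is dual to closed conformal vector fields [8], and invariant Killing-Yano 2-forms on flag manifolds are studied in [9].

The aim of this paper is to answer the question for every Riemannian metric and every order (Theorems 1 and 2). The difficult case is order two. Its key step is that the Jacobi identity forces each symplectic leaf, after a change of metric, to carry a connection with parallel skew torsion.

Our treatment of the leaves is modelled on Nagy's work on nearly Kähler manifolds [10]. It uses the curvature argument of Cleyton and Swann [11] and the splitting and submersion ideas of [12,13]. Twistor spaces were characterized by parallel torsion in [14]. We prove what we need about the leaves directly.

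Sections 2 and 3 collect the facts needed on Killing-Yano and Nambu tensors. Section 4 contains the theorems and their proofs. Section 5 gives examples and corrects the statement of [3] on flat space. Section 6 contains concluding remarks.

## 2. Killing-Yano tensors

Let $(M,g)$ be connected, and Riemannian unless stated otherwise. We identify forms and multivectors by $g$. An $r$-form $\eta$ is a Killing-Yano tensor if
$$\nabla_X\eta=\iota_XT,\qquad T=d\eta/(r+1).\tag{1}$$
The pairs $(\eta,T)$ are the parallel sections of a linear connection on $\Lambda^r\oplus\Lambda^{r+1}$ (see [15]). Thus $\eta$ is determined by $(\eta,T)$ at one point. The case $r=1$ is that of Killing fields.

Call a closed set $\Sigma$ *thin* if it lies in a countable union of submanifolds of codimension at least 3. By transversality, $M\setminus\Sigma$ is dense and connected, and it is simply connected if $M$ is.

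**Lemma 1.** *A Killing-Yano tensor on the complement of a thin set extends to $M$.*

**Proof.** Every loop based at $x\notin\Sigma$ is a $C^1$ limit of loops avoiding $\Sigma$. So $(\eta,T)_x$ is fixed by the holonomy of the above connection over $M$. **q.e.d.**

For $r=2$ we write $\eta=\omega=g(A\cdot,\cdot)$ and $T(X,Y,Z)=g(T_XY,Z)$, so that $\nabla_XA=T_X$. We also write $T(X,Y)$ for $T_XY$. A dot denotes the action of a skew endomorphism on tensors as a derivation.

**Lemma 2.** *(a) $A\cdot\nabla_XT=\nabla_{AX}T$.*

*(b) If $A\gamma'=0$ at one point of a geodesic $\gamma$, this holds all along $\gamma$, and $AY$ is a Jacobi field for every parallel field $Y$.*

**Proof.** Put $S=\nabla T$ and $R(X,Y,Z,W)=g(R(X,Y)Z,W)$. The Ricci identity reads
$$S(X,Y,Z,W)-S(Y,X,Z,W)=R(X,Y,AZ,W)+R(X,Y,Z,AW).\tag{2}$$
Add the same identity with the pairs $(X,Y)$ and $(Z,W)$ exchanged. Since $dT=0$, we get the standard relation $A\cdot R=0$. So $A$ annihilates the right side of (2). Then $A\cdot S$ is symmetric in its first two arguments and skew in its last three, hence zero. This is (a).

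The field $A\gamma'$ is parallel by (1). If $A\xi=0$, then (2) gives $S(\xi,\xi,Y,W)=-g(R(AY,\xi)\xi,W)$. With $\xi=\gamma'$ this is the Jacobi equation for $AY$. **q.e.d.**

We also use the following fact.

**(P)** Suppose $M$ has two complementary orthogonal foliations, the first totally geodesic. Then locally $M=B\times F$ with the product foliations, and $g=g_B+g_b$, where $g_b$ is a metric on $F$ depending on $b\in B$. This holds globally if $M$ is complete and simply connected [16].

## 3. Nambu mechanics

An $r$-vector $\eta$ defines the bracket $\{f_1,\dots,f_r\}=\eta(df_1,\dots,df_r)$. It is a Nambu tensor if the fundamental identity holds, that is, if each operator $\{f_1,\dots,f_{r-1},\cdot\}$ is a derivation of the bracket [2]. For $r\ge3$ this holds if and only if, wherever $\eta\ne0$, the tensor is decomposable and the $r$-plane field it spans is integrable [17].

For $r=2$ the fundamental identity is the Jacobi identity: the cyclic sum of $(\nabla_{AX}\omega)(Y,Z)$ vanishes. For a Killing-Yano tensor, in any signature, it becomes
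$$A\cdot T=0,\qquad\text{equivalently}\qquad[A,T_X]=T_{AX}.\tag{3}$$
Following [5], we then call $\omega$ or $A$ *Killing-Poisson*. The spaces $\operatorname{im}A$ are the tangent spaces of the symplectic leaves. A point is *regular* if the rank of $A$ is constant near it.

## 4. Nambu and Killing-Yano tensors

Let a Lie algebra $\mathfrak g$ act orthogonally on a Euclidean space $\mathbb E$. A *pull-back manifold* of $\mathbb E$ is a Riemannian manifold $N$, with an action $Y\mapsto Y_N$ of $\mathfrak g$ by Killing fields and a smooth equivariant map $\mu:N\to\mathbb E$, such that
$$g_N(Y_N,\cdot)=\langle Y\mu,d\mu(\cdot)\rangle.\tag{4}$$
Equivalently, $g_N=\mu^*\langle\,,\rangle+\beta$, where $\beta$ is any invariant symmetric tensor with $\beta(Y_N,\cdot)=0$ that makes the sum positive definite.

### 4.1 Order at least three

**Theorem 1.** *Let $r\ge3$.*

*(a) In any signature, a Killing-Yano tensor of order $r$ is a Nambu tensor if and only if it is decomposable at each point.*

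*(b) On a Riemannian manifold, an $r$-form $\eta\not\equiv0$ is both Killing-Yano and Nambu if and only if $(M,g,\eta)$ is, near every point, isomorphic to an open subset of one of the following:*

- *(W) a product $B\times F^r$ with $g=g_B+f^2h$ and $\eta=f^{r+1}\mathrm{vol}_h$, where $f>0$ is a function on $B$ and $h$ is a metric on $F$;*
- *(S) a pull-back manifold of the $\mathfrak{so}(r+1)$-module $\mathbb R^{r+1}$, with $\eta=c\,\mu^*(\iota_x\mathrm{vol})$ and $c$ constant.*

*If $M$ is complete and simply connected, it is globally of type (W) or (S).*

**Proof.** (a) Decomposability is necessary by Section 3. Conversely, let $\eta\neq0$ be decomposable with span $E$, and let $\alpha,\alpha'$ be 1-forms annihilating $E$.

Since $\nabla_X\eta\in\Lambda^{r-1}E\wedge TM$, we have $\iota_X\iota_\alpha\iota_{\alpha'}T=0$ for all $X$. So $\iota_\alpha\iota_{\alpha'}T=0$, which means that $T=v\wedge\eta$ for a vector field $v$. Differentiating $\iota_\alpha\eta=0$ gives $\iota_{\nabla_X\alpha}\eta=\alpha(v)\iota_X\eta$, that is,
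$$(\nabla_X\alpha)(Y)=\alpha(v)\,g(X,Y)\qquad(X\in TM,\ Y\in E).\tag{5}$$
Hence $d\alpha$ vanishes on $E$, and $E$ is integrable. This argument also applies to decomposable tensors of order two.

(b) Where $\eta\ne0$, take $v\perp E$ and put $f=|\eta|$. By (1), $v=\operatorname{grad}\log f$, so $|T|=|df|$. By (5), $(\nabla_XY)^\perp=-g(X,Y)v$ for sections $Y$ of $E$. Thus $E^\perp$ is totally geodesic, and (P) gives $g=g_B+g_b$ with $g_b/f^2$ independent of $b$. This is (W).

Conversely, in (W) we have $\nabla_X\eta=g(X,v)\eta-v\wedge\iota_X\eta=\iota_X(v\wedge\eta)$. In (S), off the zeros of $\mu$, the map $\mu/|\mu|$ is an equivariant submersion to $S^r$. By (4) it is a local diffeomorphism on orbits, and its fibres are orthogonal to them. So (S) is locally of type (W) there, and the required identities extend by continuity.

It remains to treat a zero $p$ of $\eta$. Let $\Omega$ be a convex ball about $p$, or $\Omega=M$ in the complete simply connected case. The zero set $\Sigma$ has empty interior. So at each zero $T$ is decomposable by continuity, and it is nonzero. Therefore $\nabla\eta$ has rank $r+1$ there, and $\Sigma$ is thin.

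On a plane in $E$ the sectional curvatures satisfy
$$\sec_h-|df|^2=f^2\sec_g.\tag{6}$$
Join $q\in\Omega\setminus\Sigma$ to $p$ by a geodesic $\gamma$. The form $\iota_{\gamma'}\eta$ is parallel, hence zero, so $\gamma\perp E$. Carry a plane of $E_q$ along $\gamma$, keeping it constant in the local products, up to the first zero of $\eta$. By (6), $\sec_h$ equals the value of $|T|^2$ at that zero, whatever the plane. By Schur's lemma, $h$ has constant positive curvature on $\Omega\setminus\Sigma$. Rescale $\eta$ so that this curvature is 1.

As $\Omega\setminus\Sigma$ is simply connected, the local isometries $F\to S^r$ glue to a map $\phi:\Omega\setminus\Sigma\to S^r$. With $\mu=f\phi$ we obtain (S) on $\Omega\setminus\Sigma$. The Killing fields $\mu_id\mu_j-\mu_jd\mu_i$ extend to $\Omega$ by Lemma 1. Hence the forms $d\mu_i\wedge d\mu_j$ extend smoothly too.

By (6), the matrix $g(d\mu_i,d\mu_j)=\delta_{ij}+(|df|^2-1)\phi_i\phi_j$ tends to $\delta_{ij}$ at $\Sigma$. On linearly independent $(r+1)$-tuples, the map $(\theta_i)\mapsto(\theta_i\wedge\theta_j)$ is an immersion with fibres $\{\pm\theta\}$. So at a point of $\Sigma$ the only possible limit values of $d\mu$ are two tuples $\pm\theta$. Only one occurs, since small balls minus $\Sigma$ are connected. A local left inverse of the immersion now extends $d\mu$ smoothly, and hence also $\mu$. **q.e.d.**

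### 4.2 Order two: statement

On a compact semisimple Lie algebra $\mathfrak g$ with an invariant inner product, let
$$\omega_{\mathfrak g}|_x(u,v)=\langle x,[u,v]\rangle$$
be the Lie-Poisson tensor.

A manifold $Q^{4k}$, not necessarily complete, is *positive quaternion-Kähler* if it has a parallel bundle $\mathcal E$, spanned locally by orthogonal complex structures $I_1,I_2,I_3=I_1I_2$, such that
$$[R^Q(Y,Y'),I]=-\frac\kappa2\sum_a g_Q(I_aY,Y')\,[I_a,I]\qquad(I\in\mathcal E)\tag{7}$$
for a constant $\kappa>0$. This is the usual notion, with scalar curvature $4k(k+2)\kappa$. For $k=1$ it means Einstein and half conformally flat, with positive scalar curvature [18].

The twistor space $Z\subset\mathcal E$ is the sphere bundle of complex structures. At $I\in Z$, let $A_Z$ act as $I$ on horizontal vectors and as $v\mapsto2Iv$ on vertical vectors. With $g_{S^2}$ the unit metric on the fibres, put
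$$g_Z=g_Q+\frac2\kappa\,g_{S^2},\qquad\omega_Z=g_Z(A_Z\cdot,\cdot).$$
A *block* is either a Kähler manifold with its Kähler form, or a triple $(Z,g_Z,\omega_Z)$.

**Theorem 2.** *Choose the following data, any of which may be trivial:*

- *a pull-back manifold $(N,g_N,\mu)$ of the adjoint representation of a compact semisimple Lie algebra $\mathfrak g$;*
- *blocks $(M_j,g_j,\omega_j)$ and positive $\mathfrak g$-invariant functions $f_j$ on $N$;*
- *a $\mathfrak g$-invariant map $a:N\to\mathfrak{so}(2m)$ with invertible values and $[a,da]=0$.*

*On $N\times\mathbb R^{2m}\times M_1\times\dots\times M_s$ put*
$$g=g_N+\langle a\,\cdot,a\,\cdot\rangle+\sum_jf_j^2g_j,\qquad\omega=\mu^*\omega_{\mathfrak g}+\langle a^2\cdot,a\,\cdot\rangle+\sum_jf_j^3\omega_j.\tag{8}$$
*Then $\omega$ is Killing-Poisson.*

*Conversely, a Riemannian manifold with a Killing-Poisson tensor is, near every point, isomorphic to an open subset of a model (8). If it is complete and simply connected, it is globally isomorphic to such a model.*

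The proof rests on three propositions. They treat the regular points, the leaves and the singular points in turn.

### 4.3 Regular points

A *torsion space* $(F,h,\tau)$ is a connected Riemannian manifold with a 3-form $\tau$ that is parallel for $D=\nabla^h+\frac12\tau$. The torsion of $D$ is $\tau$. Let $\mathfrak c(F)$ be the space of $D$-parallel skew endomorphisms $C$ with $C\cdot\tau=0$.

**Proposition 1.** *Let $F$ be a torsion space and $B$ a connected Riemannian manifold. Let $A:B\to\mathfrak c(F)$ have invertible values and satisfy $[A,dA]=0$. Then $A$, extended by zero on $TB$, is Killing-Poisson on $B\times F$ for the metric*
$$g=g_B+h(A\cdot,A\cdot).\tag{9}$$
*Conversely, if a Killing-Poisson tensor has constant rank, then (P) applies to $\ker A$ and $\operatorname{im}A$, and on every resulting product $B\times F$ the structure has this form.*

**Proof.** We begin with the converse. Differentiating (3) and using Lemma 2(a), we get at every point, regular or not,
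$$\nabla_{AX}T+T_X\cdot T=0,\qquad\nabla_{AX}A+[T_X,A]=0.\tag{10}$$
Along any symplectic leaf $L$ define a metric connection on $TM|_L$ by
$$D_X=\nabla_X+T_{A^{-1}X},$$
where $A^{-1}$ is the inverse of $A$ on $TL$. By (10), $DA=0$ and $DT=0$. So $D$ preserves $TL$. By (3), its torsion there is
$$\tau(X,Y)=T(A^{-1}X,Y)+T(X,A^{-1}Y)=A\,T(A^{-1}X,A^{-1}Y).$$
Put $h=g(A^{-1}\cdot,A^{-1}\cdot)$. Then
$$h(\tau(X,Y),Z)=T(A^{-1}X,A^{-1}Y,A^{-1}Z)\tag{11}$$
is skew. Thus $(L,h,\tau)$ is a torsion space and $A\in\mathfrak c(L)$.

Now assume the rank is constant. For sections $\xi,\zeta$ of $\ker A$, the vector $T(\xi,\zeta)=-A\nabla_\xi\zeta$ lies in $\operatorname{im}A$. By (3) it also lies in $\ker A$, so it vanishes. Hence $\ker A$ is integrable and totally geodesic, and (P) applies.

Let $\xi$ and $X$ be lifts of vector fields on $B$ and $F$. Put $C=T_\xi|_{TF}$, which commutes with $A$ by (3). Differentiating $A\xi=0$ gives
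$$\nabla_X\xi=\nabla_\xi X=A^{-1}CX.\tag{12}$$
It follows that $\partial_\xi A=C$ and $\partial_\xi g_b=2g_b(A^{-1}C\cdot,\cdot)$. Therefore $[A,dA]=0$ and $\partial_\xi h=0$.

Equation (12) also says that $D_X\xi=0$, so $DC=0$. By (10), $T_\xi\cdot T=0$, so $C\cdot\tau=0$. Consequently
$$\nabla^h_XA=\tfrac12\tau_{AX},\qquad\nabla^h_XC=\tfrac12\tau_{CX}.$$
Differentiate the first identity along $\xi$ and subtract the second. This gives $\partial_\xi\tau=0$. So $(h,\tau)$ does not depend on $b$, as claimed.

For the direct statement put $C=\partial_\xi A$ and define
$$T(X,Y,Z)=\tau(AX,AY,AZ),\qquad T(\xi,X,Y)=g(CX,Y),\qquad T(\xi,\zeta,\cdot)=0.$$
Then (3) holds. Let $T^F$ be the restriction of $T$ to a fibre. The connection $D_X-T^F_{A^{-1}X}$ is torsion free and preserves $g_b$, so it is the Levi-Civita connection of $g_b$. The derivative of $A$ for it is $T^F_X$.

The metric (9) satisfies (12). This gives $(\nabla_\xi A)X=CX$, $(\nabla_XA)\xi=-CX$ and $(\nabla_\xi A)\zeta=0$. The remaining components follow by skew-symmetry, so $\nabla A=T$. **q.e.d.**

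**Remark.** Suppose that $F=F_1\times F_2$ as a torsion space and that $A=A_1+A_2$ accordingly. Then each $A_i$ is itself Killing-Poisson: apply Proposition 1 with the other factor absorbed into $B$.

### 4.4 The leaves

A *flag manifold* will mean a space $G/K$, where $G$ is compact semisimple and $K$ is the centralizer of a torus and contains no simple factor of $G$. Write $\mathfrak g=\mathfrak k\oplus\mathfrak m$. We make $G/K$ a torsion space by taking $h$ from an invariant inner product on $\mathfrak g$ and $\tau=-[\,,]_{\mathfrak m}$. Then $D$ is the canonical connection. Its curvature $R(X,Y)=-\operatorname{ad}[X,Y]_{\mathfrak k}$ spans $\mathfrak k$ [19].

A skew endomorphism of $\mathfrak m$ annihilating $\tau$ and $R$ extends to a derivation of $\mathfrak g$ preserving $\mathfrak k$. It therefore lies in $\operatorname{ad}\mathfrak k$, because $\mathfrak k$ is its own normalizer. This gives:

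**(F)** On a connected open subset of $G/K$, the vector fields preserving $h$ and $\tau$ are exactly those of $\mathfrak g$. Moreover $\mathfrak c=\operatorname{ad}\mathfrak z(\mathfrak k)$, where $\mathfrak z(\mathfrak k)$ is the centre of $\mathfrak k$.

**Proposition 2.** *Let $(B,F,A)$ be as in Proposition 1. Then $F$ is locally a product of torsion spaces, $A$ splits accordingly, and each factor is one of the following, with $f>0$:*

- *(i) $\mathbb R^{2m}$, with $\tau=0$ and $A=a(b)\in\mathfrak{so}(2m)$;*
- *(ii) a Kähler manifold, with $\tau=0$ and $A=f(b)J$;*
- *(iii) a twistor space $Z$, with $h=g_Q+\frac1{2\kappa}g_{S^2}$ and $A=f(b)A_Z$;*
- *(iv) a flag manifold, with $A=\operatorname{ad}H(b)$ and $H(b)\in\mathfrak z(\mathfrak k)$.*

*The decomposition is global if $F$ is complete and simply connected. Every twistor space in (iii) is a torsion space with $A_Z\in\mathfrak c(Z)$.*

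**Proof.** We may assume that $F$ is simply connected. Let $V=T_xF$.

*Step 1: splitting.* Call a subspace of $V$ an ideal if all $\tau_X$ preserve it. Orthogonal complements of ideals are ideals. So $V$ is the orthogonal sum of $V_0=\{X:\tau_X=0\}$ and of minimal ideals $V_j$ on which $\tau\neq0$. A minimal ideal not contained in $V_0$ has nonzero product with some $V_j$, and so equals it.

The decomposition is thus unique, and it is preserved by the holonomy and by each $A(b)$. The resulting distributions are parallel for $D$ and for $\nabla^h$. De Rham's theorem splits $(F,h,\tau)$ (compare [12, Lemma 3.2]).

On the factor with $\tau=0$ we use the de Rham decomposition again. The flat part gives (i). On an irreducible part, $A^2$ and $A^{-1}\partial_\xi A$ are symmetric and parallel, hence scalar. This gives (ii).

From now on $\tau\ne0$ and $V$ has no proper ideal. Fix any invertible $A\in\mathfrak c(F)$.

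*Step 2: a Lie algebra.* Let $\mathcal D$ be the compact group of orthogonal maps of $V$ preserving $\tau$ and $A$. Its Lie algebra $\mathfrak d$ contains the holonomy algebra, and it contains $A$ as a central element. The curvature $R$ of $D$ is pair symmetric [12], so $R\in S^2\mathfrak d$. It satisfies the Bianchi identity
$$\sum_{\rm cyc}R(X,Y)Z=\sum_{\rm cyc}\tau(\tau(X,Y),Z).\tag{13}$$
The average $R_0$ of $R$ over $\mathcal D$ has the same two properties. Let $\mathfrak k$ be the ideal of $\mathfrak d$ spanned by its values.

Following Nomizu and Kostant [20], extend the bracket of $\mathfrak k$ to $\mathfrak g=\mathfrak k\oplus V$ by
$$[k,X]=kX,\qquad[X,Y]=-R_0(X,Y)-\tau(X,Y).$$
The Jacobi identity follows from (13), pair symmetry, and the $\mathfrak k$-invariance of $\tau$ and $R_0$. There is an invariant symmetric form $q$ on $\mathfrak g$, given by $q|_V=h$, $q(\mathfrak k,V)=0$ and $q(k,R_0(X,Y))=-h(kX,Y)$.

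Extended by zero on $\mathfrak k$, the map $A$ is a derivation of $\mathfrak g$. Every $A$-invariant subspace splits along $\mathfrak k\oplus V$. An $A$-invariant ideal of $\mathfrak g$ meets $V$ in $0$ or $V$. In the first case it acts trivially on $V$ and is zero. In the second case it is $\mathfrak g$.

Applying this to the derived algebra and to the radical shows that $\mathfrak g$ is semisimple. So $A=\operatorname{ad}H$ for some $H$, all ideals are $A$-invariant, and $\mathfrak g$ is simple. The centralizer of $H$ is $\mathfrak k$.

The Killing form is negative definite on $\mathfrak k$, because $\mathfrak k$ acts faithfully on $\mathfrak g$ by skew matrices. This excludes a complex structure on $\mathfrak g$, since $H$ and $iH$ would both lie in $\mathfrak k$. So $q$ is a multiple of the Killing form, which is therefore definite on $V$. If it were positive there, $\mathfrak k$ would be a maximal compactly embedded subalgebra, and we would have $[V,V]\subset\mathfrak k$ and $\tau=0$. Hence $\mathfrak g$ is compact.

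*Step 3: the flag case.* Let $\mathcal K\subset S^2\mathfrak d$ be the space of tensors $S$ with $\sum_{\rm cyc}S(X,Y)Z=0$. If $\mathcal K=0$, then (13) determines $R$ at every point. So $R=R_0$ and $DR=0$.

A connection with parallel torsion and curvature is determined by their values at one point. This is true locally, and globally in the complete simply connected case [19, Ch. VI, §7]. Thus $F$ is the flag manifold $G/K$, and (F) gives (iv).

*Step 4: the algebra when $\mathcal K\ne0$.* The values of the tensors in $\mathcal K$ span an ideal $\mathfrak b$ of $\mathfrak d$. Decompose $V$ orthogonally into irreducible $\mathfrak b$-modules, and let $S\in\mathcal K$. By pair symmetry, $S(X,Y)=0$ for $X,Y$ in different summands. By the Bianchi identity, if $X,Y$ lie in one summand, then $S(X,Y)$ kills all the others.

So there is a summand $U$ on which an ideal $\mathfrak b_U\neq0$ of $\mathfrak b$ acts irreducibly, while it acts trivially on $U^\perp$. Being an isotypic component, $U$ is $\mathfrak d$-invariant. By Schur's lemma, $A|_U=\lambda I$ with $I^2=-1$ and $\lambda>0$.

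No three of the numbers $\pm i\lambda$ sum to zero, so $\tau(U,U,U)=0$. Also $\tau(U^\perp,U^\perp)$ is fixed by $\mathfrak b_U$, so it lies in $U^\perp$. Hence, for $W\in U^\perp$, the map $\varphi(W)=\tau_W|_U$ is a skew endomorphism of $U$ commuting with $\mathfrak b_U$. It satisfies
$$\varphi(AW)=\lambda[I,\varphi(W)].\tag{14}$$
We have $\varphi\ne0$, since $V_0=0$. As $A$ is invertible, (14) shows that the commutant of $\mathfrak b_U$ is $\mathbb H$, and that $\operatorname{im}\varphi$ is the plane spanned by $I_2,I_3$, where $I_1=I$.

Write $U^\perp=P\oplus P'$ orthogonally, with $P'=\ker\varphi$. Then $P$ is a plane, and it is spanned by $\tau(U,U)$. In $\mathfrak g$ we have $[U,P']=0$, because $\tau(U,P')=0$ and $R_0(U,P')=0$. The centralizer of $P'$ in $\mathfrak g$ is an $A$-invariant subalgebra containing $U$. It therefore contains the $V$-components of $[U,U]$, which span $P$. Thus $\tau(U\oplus P,P')=0$, so $U\oplus P$ is an ideal and $P'=0$.

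By (14), $\varphi$ is a homothety on $P$, say $|\varphi(W)|=c|W|$ in the quaternion norm. The eigenvalues of $A$ on $P$ are $\pm2i\lambda$. For a suitable orthonormal basis $e_2,e_3$ of $P$,
$$\tau=c\,\big(e_2\wedge h(I_2\cdot,\cdot)+e_3\wedge h(I_3\cdot,\cdot)\big).\tag{15}$$

*Step 5: the twistor space.* The objects $U,P,I,\varphi$ extend to $D$-parallel ones. By (15), $P$ is integrable and totally geodesic. Also $\nabla^h_YY=D_YY\in U$ for sections $Y$ of $U$. So $P$ is the vertical bundle of a local Riemannian submersion $\pi:F\to Q$.

Regard $\varphi$ as a 1-form vanishing on $U$. Let $\nabla'$ be the pull-back to $U=\pi^*TQ$ of the Levi-Civita connection of $Q$. For basic $Y$ and vertical $W$, the torsion formula gives $D_WY=\varphi(W)Y$. In horizontal directions $D$ and $\nabla'$ agree. Hence
$$\nabla'=D-\varphi,\qquad\nabla'I=2I\varphi.\tag{16}$$
The bundle $\mathcal E=\mathbb RI\oplus\varphi(P)$ is $\nabla'$-parallel, so it descends to $Q$.

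For horizontal $Y,Y'$, the vertical part of $[Y,Y']$ is $-\tau(Y,Y')$. So (16) gives
$$[R^Q(Y,Y'),I]=2I\varphi(\tau(Y,Y')).\tag{17}$$
By (16), $I$ covers an open subset of the sphere in $\mathcal E$ along each fibre. Therefore (15) and (17) give (7), with $\kappa=2c^2$. By (14) and (16), the map $x\mapsto I_x$ is a local isometry to the space in (iii), and it takes $A$ to $\lambda A_Z$.

If $F$ is complete, the leaves of $P$ are complete oriented surfaces of curvature $4c^2$, hence spheres. They are then the fibres of a global submersion, and $F\to Z$ is an isometry.

We must still find the dependence on $b$. If $\mathcal K=0$ for some invertible element of $\mathfrak c(F)$, we are in case (iv). Otherwise, for every invertible element, the largest modulus of an eigenvalue is twice the smallest. Such elements are dense, so every nonzero element of $\mathfrak c(F)$ is invertible. If $t$ is an eigenvalue of the symmetric map $A^{-1}\partial_\xi A$, then $\partial_\xi A-tA$ is singular, hence zero. Thus $A(b)=f(b)A_Z$.

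Finally, start from any $Q$ satisfying (7). On $Z$, define $\varphi$ and the connection $D$ on horizontal vectors by (16). Then $DI=0$, and we transfer $D$ to vertical vectors by $\varphi$. This connection preserves $h$, $\varphi$ and $A_Z$.

The horizontal part of its torsion is $\varphi\wedge d\pi$. The covariant exterior derivative of $\nabla'I=2I\varphi$ shows that the vertical part is given by (17), and vanishes if an argument is vertical. So the torsion is the parallel 3-form (15), which $A_Z$ annihilates. **q.e.d.**

### 4.5 Singular points

**Proposition 3.** *The set $\Sigma$ of non-regular points of a Killing-Poisson tensor is thin. If $A_p=0$, then the leaf through any regular point close to $p$ is a flag manifold.*

**Proof.** Let $L$ be a small disc in the leaf through a point $p$, with normal bundle $\nu=\ker A|_L$. By (3), $T(\nu,\nu)\subset\nu$. By (10), $T_\xi\cdot T=0$ for $\xi\in\nu$. So $T$ makes each fibre of $\nu$ a compact Lie algebra. Radial $D$-parallel transport identifies $\nu$ with $L\times\mathfrak h$, where $\mathfrak h=\nu_p$.

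Let $\xi\in\nu$ be small, let $\gamma(t)=\exp t\xi$, and let $Y$ be parallel along $\gamma$ with initial value $Y_0$. By Lemma 2, $AY$ is a Jacobi field with initial data $(AY_0,T_\xi Y_0)$.

Extend $\xi$ to a section of $\nu$. Differentiating $A\xi=0$ shows that $\nabla_{AY_0}\xi-T_\xi Y_0$ is normal. Hence $AY$ comes from a variation through geodesics normal to $L$. The normal exponential map is a diffeomorphism near the zero section. So $AY(1)=0$ exactly when $AY_0=0$ and $T_\xi Y_0=0$.

Thus the kernel of $A$ at $\exp\xi$ is the parallel translate of the centralizer $\mathfrak h_\xi$. Near $p$, the set $\Sigma$ is therefore $\exp(L\times\mathfrak h_{\rm sing})$. The singular elements of a compact Lie algebra form finitely many submanifolds of codimension at least 3. So $\Sigma$ is thin.

Now let $A_p=0$, and let $\xi$ be a small regular element of $\mathfrak h=T_pM$, with adjoint orbit $O$. For $Y_0\perp\mathfrak h_\xi$ we have $d\exp_\xi[\xi,Y_0]=AY(1)$, and these vectors span $\operatorname{im}A$. So the compact manifold $\exp O$ is a leaf. For three such parallel fields and $0<t\le1$, the definition of $h$ and (11) give
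$$h(AX,AY)=g(X_0,Y_0),\qquad\tau(AX,AY,AZ)=T(X,Y,Z).$$
Since $(AY)'=T_{\gamma'}Y$, equation (12) shows that $AY$ is constant in the local products $B\times F$. So the last expression is independent of $t$, and it equals $g([X_0,Y_0],Z_0)$. The vector $[\xi,Y_0]\in T_\xi O$ corresponds to $-Y_0\in\mathfrak m$. Hence $(h,\tau)$ is the flag structure of $O$. **q.e.d.**

### 4.6 Proof of Theorem 2

Consider first a flag factor, with $A=\operatorname{ad}H(b)$ on $B\times G/K$. Put
$$\mu(b,kK)=\operatorname{Ad}_kH(b).\tag{18}$$
At $(b,eK)$ we have $d\mu(X)=-AX$ for $X\in\mathfrak m$, and $d\mu(TB)\subset\mathfrak z(\mathfrak k)$. So the metric (9) satisfies (4), and $\omega=\mu^*\omega_{\mathfrak g}$. Moreover, $\mu(x)$ is the unique $Y\in\mathfrak g$ whose Killing field vanishes at $x$ and has covariant derivative $A_x$ there.

*The models are Killing-Poisson.* The dimension of the centralizer of $\mu$ is locally constant on a dense open subset of $N$. There we can write locally $\mu=\operatorname{Ad}_kH$, with smooth maps $kK\in G/K$ and $H\in\mathfrak z(\mathfrak k)$, where $\mathfrak k$ is the centralizer of $H$. Simple factors contained in $K$ act trivially by (4), and we discard them.

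The map to $G/K$ is an equivariant submersion. By (4), it is a local diffeomorphism on orbits, and its fibres are orthogonal to them. So locally $N=B\times G/K$, with $\mu$ as in (18). Then (8) is a case of Proposition 1, with the factors listed in Proposition 2. Equations (1) and (3) extend to the whole model by continuity.

*The converse.* Let $\Omega=M$ in the complete simply connected case. Otherwise let $\Omega$ be a ball about a given point $p$, which we shrink when necessary. By Proposition 3, $\Omega^\circ=\Omega\setminus\Sigma$ is simply connected. By the Remark and Lemma 1, any splitting of the leaves over $\Omega^\circ$ that is constant along $B$ and preserved by $A$ splits $A$ into Killing-Poisson tensors on $\Omega$. Their images are mutually orthogonal.

We need one observation. Let $A'$ be a Killing-Poisson tensor whose regular leaves have $\tau=0$. Near a point $p$, write $A'=A'_s+A'_l$, separating the eigenvalues that tend to zero at $p$ from the others. The spectral projector is parallel along the leaves. It is constant along $B$, because $[A',dA']=0$. Since $\tau=0$, it splits the leaves. So both summands are Killing-Poisson, $A'_s(p)=0$, and $A'_l$ has constant rank near $p$.

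*Step 1.* We find a splitting $A=A_1+A_2$ with two properties. The leaves of $A_1$ in $\Omega^\circ$ are locally flag manifolds. The tensor $A_2$ has constant rank on $\Omega$ and has only factors (i)–(iii).

In the local case, the ideals $V_0,V_j$ of Proposition 2 form global subbundles over $\Omega^\circ$. They give $A=A^0+\sum_jA^j$. Assign $A^0_l$ to $A_2$. Assign $A^0_s$ to $A_1$, which Proposition 3 allows. For $j\geq1$ there are three possibilities:

- If $A^j$ has constant rank near $p$, assign it to $A_2$.
- If $A^j(p)=0$, assign it to $A_1$, again by Proposition 3.
- Otherwise, at all regular points near $p$, two nonzero eigenvalues of $A^j$ have a ratio of modulus greater than 2. This excludes (iii), so its leaves are locally flag manifolds. Assign it to $A_1$.

Finally apply Propositions 1 and 2 to $A_2$ near $p$, and move its flag factors to $A_1$.

In the global case, put $u=\log\det(A|_{\operatorname{im}A})$ on $\Omega^\circ$. This function is constant on leaves and tends to $-\infty$ at $\Sigma$. So the metric $g+du^2$ is complete on $\Omega^\circ$. Locally it equals $(g_B+du^2)+g_b$, and (P) gives $\Omega^\circ=B\times F$ globally.

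Here $F$ is simply connected. It is complete for $h$, since $A$ has constant eigenvalues along it. So Proposition 2 applies globally. Let $A_1$ correspond to all the factors that are flag manifolds, and $A_2$ to the rest.

Let $F'$ be one of the remaining factors, with summand $A'$. The leaves of $A'$ through points of $\Omega^\circ$ are copies of $F'$. Suppose the rank of $A'$ drops at a point $p$.

In cases (ii) and (iii) the nonzero eigenvalues have fixed ratios, so $A'(p)=0$. By Proposition 3, $F'$ is then a flag manifold, a contradiction. In case (i), $A'_s$ is nonzero and vanishes at $p$. Its regular leaves near $p$ are then flag manifolds of positive dimension, and they are also flat. This is impossible, since flag manifolds are compact and simply connected. So $A_2$ has constant rank.

*Step 2.* In the local products $B\times F_1\times F_2$ covering $\Omega^\circ$, consider the lifts of the vector fields on $F_1$ that preserve $h$ and $\tau$. By (F), they form a locally constant sheaf of compact semisimple Lie algebras, with an invariant inner product determined by $h$. As $\Omega^\circ$ is simply connected, they give an action of a single algebra $\mathfrak g$. Its fields $Y_\Omega$ are Killing and preserve $A_1$ and $A_2$. They extend to $\Omega$ by Lemma 1.

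The smooth bundle map
$$\Omega\times\mathfrak g\to T\Omega\oplus\Lambda^2T\Omega,\qquad(x,Y)\mapsto(Y_\Omega,\nabla Y_\Omega)_x,$$
is injective on every fibre, so its image is a subbundle. By the statement following (18), the section $(0,A_1)$ lies in this subbundle over $\Omega^\circ$, and hence everywhere. Its preimage is a smooth map $\mu:\Omega\to\mathfrak g$, which is given locally on $\Omega^\circ$ by (18). By continuity, $\mu$ is equivariant, (4) holds, and $g(A_1\cdot,\cdot)=\mu^*\omega_{\mathfrak g}$ on all of $\Omega$.

*Step 3.* Apply Proposition 1 to the constant rank tensor $A_2$. It gives a product $N\times F_2$ near $p$, or $M=N\times F_2$ in the global case, with $g=g_N+h(A_2\cdot,A_2\cdot)$.

On the dense set $\Omega^\circ$, and so everywhere, the fields $Y_\Omega$ and the map $\mu$ come from $N$. Thus $N$ is a pull-back manifold. In the same way, the components of $A_2$ have the forms (i)–(iii) at every point of $N$. The coefficients $a$ and $f_j$ are invertible because the rank is constant. They are invariant because the fields $Y_\Omega$ preserve $A_2$. This is (8). **q.e.d.**

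When $\omega$ is nondegenerate, $B$ is a point, and we obtain the following.

**Corollary.** *A complete simply connected Riemannian manifold with a nondegenerate Killing-Poisson tensor is a Riemannian product of Kähler manifolds, twistor spaces $(Z,g_Z)$, and adjoint orbits with their induced Euclidean metrics. On these factors $\omega$ is a constant multiple of the Kähler form, of $\omega_Z$, and of the restriction of $\omega_{\mathfrak g}$, respectively.*

## 5. Examples

### 5.1 Flat space

The Killing-Yano tensors are $\eta=\iota_xC+\eta_0$, with $C$ and $\eta_0$ constant, and $T=C$. For $r\ge3$, such a tensor is Nambu exactly in two cases:

- $C=0$ and $\eta_0$ is decomposable;
- $C\neq0$ is decomposable and $\eta=\iota_{x-x_0}C$ for some $x_0$.

Indeed, if $C\ne0$, the relation $C=v\wedge\eta$ from the proof of Theorem 1 makes $C$ decomposable and makes each $\eta(x)$ a contraction of $C$. The converse is Theorem 1(a).

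It is stated in [3] that every Killing-Yano tensor of flat space is a Nambu tensor. For $r\ge3$ this is true in dimension at most four. It fails in dimension five, where the constant tensor $e_1\wedge(e_2\wedge e_3+e_4\wedge e_5)$ is not decomposable.

For $r=2$, equation (3) says that $C$ is a Lie bracket and that $\eta_0$ is a derivation of it. This is Mokhov's description [5].

### 5.2 Metrics of non-constant curvature

Every submanifold of $\mathfrak g\times\mathbb R^k$ invariant under the adjoint action is a pull-back manifold, with the induced metric and with $\mu$ the projection to $\mathfrak g$. Invariant deformations of the unit sphere give compact examples with singular leaves which depend on arbitrary functions.

For a regular example take $SU(3)/T^2$. Let $h_i$ and $\sigma_i$ be the normal metric and area form on the planes of the positive roots $\alpha_1,\alpha_2,\alpha_1+\alpha_2$. For any Riemannian manifold $B$ and any positive functions $x,y$ on it,
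$$g=g_B+x^2h_1+y^2h_2+(x+y)^2h_3,\qquad\omega=x^3\sigma_1+y^3\sigma_2+(x+y)^3\sigma_3$$
is Killing-Poisson. Here $\omega$ is not parallel even on a single leaf.

### 5.3 Taub-NUT and Kerr-Newman metrics

In dimension four, in any signature, $T=*\xi$ for a vector $\xi$, and (3) becomes $A\xi=0$. So a Killing-Yano 2-form that is nondegenerate on a dense set is Poisson only if it is parallel.

Of the four Taub-NUT tensors listed in [3], the three parallel ones are Poisson. The fourth is generically nondegenerate and is not closed, so it is not Poisson.

The Kerr-Newman tensor is not closed, and it is generically nondegenerate when the rotation parameter is nonzero. When that parameter vanishes it is a multiple of $r^3\sin\theta\,d\theta\wedge d\phi$, which is decomposable. So it is Poisson exactly in the non-rotating case.

## 6. Concluding remarks

The sufficient condition of [3] concerns tensors with $T=0$, and the classification of [5] concerns metrics of constant curvature. Theorems 1 and 2 remove both restrictions. They list all Riemannian metrics and all Killing-Yano tensors for which the fundamental identity holds. They also describe how the rank can drop: only through a pull-back manifold of $\mathbb R^{r+1}$ when $r\ge3$, and of a compact Lie algebra when $r=2$.

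In indefinite signature, Theorem 1(a) and equations (3) and (10) remain valid, but we have not obtained normal forms. For $r=2$ such a classification would have to include all Lie algebras with an invariant scalar product, since these already occur in flat space.
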